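# Higher-order difference bodies and Schneider's conjecture in $\mathbb C^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schneider's conjectured lower bound for the volume of higher-order difference bodies is proved, for every order and with its equality case, for the unit balls of all complex norms on $\mathbb C^2$. It is obtained from a sharp inequality for several convex bodies, one of which is arbitrary. For general origin-symmetric convex bodies in $\mathbb R^4$, the conjectured bound is shown to hold up to the factor $0.94$.

## 1. Introduction

Schneider [10] extended the difference body $K-K$ of a convex body $K\subset\mathbb R^n$ to every order $m\ge1$ by setting
$$D^mK=\{(x_1,\dots,x_m)\in(\mathbb R^n)^m: K\cap(K+x_1)\cap\dots\cap(K+x_m)\neq\emptyset\}.$$
He proved that the affine invariant $|D^mK|/|K|^m$ is maximized precisely by simplices. Here $|\cdot|$ denotes volume in the appropriate dimension. For $m=1$, this is the Rogers–Shephard inequality. A refinement for the individual mixed volumes was recently obtained by Fryš, Kotrbatý, Mouamine, and Wang [4].

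The minimum is much less understood. For $m=1$ and for $n=2$, it is attained by all centrally symmetric bodies. For $n\ge3$ and $m\ge2$, Schneider conjectured that
$$\frac{|D^mK|}{|K|^m}\ge\frac{|D^mB^n|}{|B^n|^m},\tag{1}$$
where $B^n$ is the Euclidean unit ball. Haddad, Langharst, Putterman, Roysdon, and Ye [6] established higher-order versions of several classical affine isoperimetric inequalities. Haddad, Langharst, Livshyts, and Putterman [5] proved a polar version of (1) and an estimate of Bourgain–Milman type.

Schneider's problem is closely related to Petty's conjecture [9] that ellipsoids minimize the volume of the projection body $\Pi K$ when $|K|$ is given. For origin-symmetric bodies in $\mathbb R^3$, the two problems are equivalent. Petty's conjecture has now been proved, by Chen, Feng, Li, Xi, and Xu [3] for $n=3$ and in [8] for $n\ge4$. Starting in dimension four, however, $|D^mK|$ contains further terms.

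The purpose of this paper is to prove (1) for the unit balls of complex norms on $\mathbb C^2=\mathbb R^4$. These are the *circled* convex bodies, that is, the convex bodies with $e^{it}K=K$ for all $t\in\mathbb R$. We obtain a more general inequality for the set
$$D(K_0,\dots,K_m)=\{(x_1,\dots,x_m): K_0\cap(K_1+x_1)\cap\dots\cap(K_m+x_m)\ne\emptyset\}.$$
Write $K^\star$ for the centered ball of volume $|K|$.

**Theorem 1.** *Let $m\ge2$. If $K_0\subset\mathbb C^2$ is a convex body and $K_1,\dots,K_m\subset\mathbb C^2$ are circled convex bodies, then*
$$|D(K_0,\dots,K_m)|\ge|D(K_0^\star,\dots,K_m^\star)|,\tag{2}$$
*with equality if and only if $K_0,\dots,K_m$ are homothetic ellipsoids. In particular, every circled convex body $K\subset\mathbb C^2$ satisfies*
$$\frac{|D^mK|}{|K|^m}\ge\frac{|D^mB^4|}{|B^4|^m}=(m+1)+14\binom{m+1}2+32\binom{m+1}3+\frac{512}{27}\binom{m+1}4,\tag{3}$$
*with equality if and only if $K$ is an ellipsoid.*

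For $m=1$, inequality (2) is the Brunn–Minkowski inequality. For $m=2$, inequality (3) reads $|D^2K|\ge77\,|K|^2$. By affine invariance, (3) also holds for all affine images of circled bodies.

The proof is based on the functional
$$T(K;L,M)=\frac14\int_{\mathbb S^3}\int_{\mathbb S^3}A_K(u,v)\,dS(L,u)\,dS(M,v),\tag{4}$$
where $S(L,\cdot)$ is the surface area measure of $L$ and $A_K(u,v)$ is the area of the planar set $\{(\langle z,u\rangle,\langle z,v\rangle):z\in K\}$. In Section 3, we deduce from the translative integral formula that $T$ is the only term of $|D(K_0,\dots,K_m)|$ that is not controlled by the inequalities of Brunn–Minkowski, Aleksandrov–Fenchel, and Petty. In Section 4, we use the quaternionic structure of $\mathbb C^2$ to show that $T(K;L,M)$ is a mixed volume in $\mathbb R^4$ if $K$ is circled, or if both $L$ and $M$ are. Theorem 1 follows in Section 5.

We do not prove (1) for all convex bodies in $\mathbb R^4$. In Section 6, a different argument shows that every origin-symmetric convex body $K\subset\mathbb R^4$ satisfies
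$$|D^2K|\ge\Big(45+\frac{288}{\pi^2}\Big)|K|^2>74.18\,|K|^2,$$
and that (1) holds for these bodies up to the factor $0.94$ for every $m$.

## 2. Preliminaries

### 2.1. Mixed volumes

A convex body is a compact convex set with non-empty interior. Our reference for convex bodies is [11]. We write $V$ for the mixed volume in $\mathbb R^4$. For a two-dimensional subspace $E$, let $P_E$ be the orthogonal projection onto $E$ and $V_E$ the mixed area in $E$.

If $K_1,K_2\subset E$ and $L_1,L_2\subset\mathbb R^4$ are compact convex sets, then
$$6\,V(K_1,K_2,L_1,L_2)=V_E(K_1,K_2)\,V_{E^\perp}(P_{E^\perp}L_1,P_{E^\perp}L_2)\tag{5}$$
(see [11, Theorem 5.3.1]). For the segments $\bar u=[-u/2,u/2]$, we have
$$V(\bar u_1,\dots,\bar u_4)=\tfrac1{24}|\det(u_1,\dots,u_4)|,\qquad V_E(\bar u,\bar v)=\tfrac12|u\wedge v|\quad(u,v\in E),\tag{6}$$
where $|u\wedge v|$ is the area of the parallelogram spanned by $u$ and $v$. The Aleksandrov–Fenchel inequality implies that
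$$V(L_1,L_2,L_3,L_4)^4\ge|L_1|\,|L_2|\,|L_3|\,|L_4|\tag{7}$$
(see [11, Section 7.3]). Equality holds for balls.

The function $A_K$ in (4) is jointly continuous in $K,u,v$, and it is even and positively homogeneous of degree one in each of $u$ and $v$. It vanishes if $u$ and $v$ are linearly dependent. If they span the plane $E$, then
$$A_K(u,v)=|u\wedge v|\,|P_EK|.\tag{8}$$
Since surface area measures are weakly continuous, $T$ is continuous with respect to the Hausdorff metric.

### 2.2. Projection bodies and Petty's conjecture

The projection body of a convex body $K\subset\mathbb R^4$ has the support function
$$h_{\Pi K}=\int_{\mathbb S^3}h_{\bar u}\,dS(K,u).\tag{9}$$
By Minkowski linearity and continuity, a mixed volume with an entry $\Pi K$ is the integral, with respect to $S(K,\cdot)$, of the mixed volumes with the entry $\bar u$. The operator $\Pi$ commutes with orthogonal maps. Hence $\Pi K$ is circled whenever $K$ is.

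We need the four-dimensional case of the solution of Petty's conjecture.

**Theorem 2** ([8, Theorem 1.1])**.** *For every convex body $K\subset\mathbb R^4$,*
$$|\Pi K|\ge\frac{1024}{81}\,|K|^3,$$
*with equality if and only if $K$ is an ellipsoid.*

### 2.3. Valuations and integral geometry

A function $\mu$ on compact convex sets is a valuation if $\mu(K\cup L)+\mu(K\cap L)=\mu(K)+\mu(L)$ whenever $K\cup L$ is convex. It is even if $\mu(-K)=\mu(K)$ for all $K$.

**Theorem 3** (Klain [7])**.** *Let $\mu$ be a continuous, translation invariant, even valuation on the compact convex subsets of $\mathbb R^4$ that is homogeneous of degree two. If $\mu$ vanishes on all sets contained in two-dimensional subspaces, then $\mu=0$.*

Let $P_0,\dots,P_m\subset\mathbb R^4$ be polytopes with non-empty interior. For a face $F$ of one of them, let $N(F)$ be its normal cone and $|F|$ its volume in its own dimension. A polytope counts as a face of itself, and a vertex has volume one. For a convex cone $C$, let $\gamma(C)$ be the fraction of the volume of $B^4$ that lies in $C$. The iterated translative formula for the Euler characteristic [12, Section 6.4] states that
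$$|D(P_0,\dots,P_m)|=\sum\,[F_0,\dots,F_m]\;\gamma\big(N(F_0)+\dots+N(F_m)\big)\,|F_0|\cdots|F_m|.\tag{10}$$
The sum is over all faces $F_a$ of $P_a$, $a=0,\dots,m$, whose codimensions add up to four. The factor $[F_0,\dots,F_m]$ is the absolute determinant of the four vectors obtained by choosing an orthonormal basis in the normal space of each $F_a$.

We also use the linear Blaschke–Petkantschin formula [12, Theorem 7.2.1]: there is $c>0$ such that
$$\int_{\mathbb R^4}\int_{\mathbb R^4}f(x,y)\,dx\,dy=c\int_{G(4,2)}\int_E\int_Ef(x,y)\,|x\wedge y|^2\,dx\,dy\,dE\tag{11}$$
for measurable $f\ge0$. Here $dE$ is the invariant probability measure on the Grassmannian of planes.

### 2.4. Two planar inequalities

Let $Q\subset\mathbb R^2$ be an origin-symmetric convex body. Busemann's random simplex inequality [2] gives
$$\int_Q\int_Q|x\wedge y|\,dx\,dy\ge\frac8{9\pi^2}\,|Q|^3,\tag{12}$$
with equality for ellipses. Among origin-symmetric planar convex bodies of given area, parallelograms maximize the determinant of the matrix of inertia (see [1]). Equivalently,
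$$\int_Q\int_Q|x\wedge y|^2\,dx\,dy=2\det\Big(\int_Qx\otimes x\,dx\Big)\le\frac1{72}\,|Q|^4.\tag{13}$$

## 3. The volume of higher-order difference bodies

We first evaluate (10) when all bodies but one are origin-symmetric.

**Proposition 4.** *Let $K_0,\dots,K_m\subset\mathbb R^4$ be convex bodies. If $K_1,\dots,K_m$ are origin-symmetric, then*
$$\begin{aligned}\frac{|D(K_0,\dots,K_m)|}{|K_0|\cdots|K_m|}={}&\sum_a\frac1{|K_a|}+\sum_{a<b}\frac{|K_a+K_b|-|K_a|-|K_b|}{|K_a||K_b|}\\&+\sum_a\sum_{\substack{b<c\\ b,c\ne a}}\frac{T(K_a;K_b,K_c)}{|K_a||K_b||K_c|}\\&+\frac32\sum_{a<b<c<d}\frac{V(\Pi K_a,\Pi K_b,\Pi K_c,\Pi K_d)}{|K_a||K_b||K_c||K_d|},\end{aligned}\tag{14}$$
*where all indices run through $\{0,\dots,m\}$.*

*Proof.* The set $D(K_0,\dots,K_m)$ is the image of $K_0\times\dots\times K_m$ under the linear map $(y_0,\dots,y_m)\mapsto(y_0-y_1,\dots,y_0-y_m)$. Both sides of (14) are therefore continuous, and we may assume that all bodies are polytopes.

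Call an index $a$ active in a summand of (10) if $F_a\ne K_a$. An inactive index contributes only the factor $|K_a|$. We remove these factors and group the summands by their sets of active indices, which have between one and four elements.

If $a$ is the only active index, then $F_a$ is a vertex. The normal cones at the vertices tile $\mathbb R^4$, so these summands add up to one.

The sum with active indices $a,b$ depends only on $K_a$ and $K_b$. By (10) for two bodies, it equals $|K_a-K_b|-|K_a|-|K_b|$. Moreover, $|K_a-K_b|=|K_a+K_b|$, because one of the two bodies is origin-symmetric.

For three or four active indices, the codimensions are $2,1,1$ in some order, or $1,1,1,1$. Fix the active indices and their codimensions. The normal cone of a facet with outer unit normal $u$ is the ray $\mathbb R_+u$. We claim that the sum does not change if we reverse the rays belonging to any chosen set of the facet indices.

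For an index other than $0$, the reversal is achieved by the substitution $F\mapsto-F$. This permutes the facets and preserves their volumes and the determinant factor. For the index $0$, we make this substitution in all the other bodies and use $\gamma(-C)=\gamma(C)$. The claim follows, and we may average over the signs of the rays.

Suppose that $a,b,c,d$ are active. For linearly independent $u_1,\dots,u_4$, the sixteen cones generated by $\pm u_1,\dots,\pm u_4$ tile $\mathbb R^4$. By (6) and (9), the sum equals
$$\frac1{16}\int|\det(u_1,\dots,u_4)|\,dS(K_a,u_1)\cdots dS(K_d,u_4)=\frac32\,V(\Pi K_a,\Pi K_b,\Pi K_c,\Pi K_d).$$

Finally, suppose that $K_a$ contributes a two-dimensional face $G$, while $K_b$ and $K_c$ contribute facets with normals $u$ and $v$. We may assume that $u$ and $v$ span a plane $E$. The determinant factor multiplied by $|G|$ is $|u\wedge v|\,|P_EG|$. If this is non-zero, the four cones $N(G)\pm\mathbb R_+u\pm\mathbb R_+v$ tile $N(G)+E$. Hence the sum is
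$$\frac14\int\!\!\int|u\wedge v|\sum_G\gamma(N(G)+E)\,|P_EG|\;dS(K_b,u)\,dS(K_c,v).\tag{15}$$
For almost every $z\in P_EK_a$, the fiber $K_a\cap(z+E^\perp)$ is a polygon whose vertices correspond to the two-dimensional faces $G$ with $z\in P_EG$. Its normal cone in $\mathbb R^4$ at such a vertex is $N(G)+E$, and these cones tile $\mathbb R^4$. Integrating over $z$, we get
$$\sum_G\gamma(N(G)+E)\,|P_EG|=|P_EK_a|.$$
By (8), the expression (15) equals $T(K_a;K_b,K_c)$. ∎

For an origin-symmetric convex body $K\subset\mathbb R^4$, Proposition 4 gives
$$\frac{|D^mK|}{|K|^m}=(m+1)+14\binom{m+1}2+3\binom{m+1}3\frac{T(K;K,K)}{|K|^2}+\frac32\binom{m+1}4\frac{|\Pi K|}{|K|^3}.\tag{16}$$
For example, the cube of volume one has $T(K;K,K)=12$ and $|\Pi K|=16$, and (16) returns the known value $(m+1)^4$.

## 4. Circled bodies and mixed volumes

Define $j:\mathbb C^2\to\mathbb C^2$ by $j(z_1,z_2)=(-\overline{z_2},\overline{z_1})$. This is an orthogonal map of $\mathbb R^4$ with $j^2=-I$ and $e^{it}j=je^{-it}$. Consequently, the orthogonal maps $J_t=e^{it}j$ satisfy $J_t^2=-I$, and
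$$J_tK=jK\quad\text{for all }t\in\mathbb R\text{ if }K\text{ is circled}.\tag{17}$$
The following fact is part of the classical description of planes in $\mathbb R^4$ by quaternions.

**Lemma 5.** *For every real two-dimensional subspace $E\subset\mathbb C^2$, there is $t\in\mathbb R$ such that $J_tE=E^\perp$.*

*Proof.* Since $J_t$ is orthogonal and $J_t^2=-I$, it is skew-symmetric. Let $u,v$ be a basis of $E$. The continuous function $t\mapsto\langle J_tu,v\rangle$ takes opposite values at $0$ and $\pi$, so it vanishes at some $t$. For this $t$, skew-symmetry gives
$$\langle J_tv,u\rangle=\langle J_tu,u\rangle=\langle J_tv,v\rangle=0.$$
Thus the plane $J_tE$ is orthogonal to $E$. ∎

The parameter $t$ depends on $E$, but by (17) this dependence disappears for circled bodies. Indeed, with $t$ as in Lemma 5, we have $P_{E^\perp}(jK)=P_{J_tE}(J_tK)=J_tP_EK$ for every circled $K$. Therefore
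$$V_E(P_EK,P_EL)=V_{E^\perp}(P_{E^\perp}jK,P_{E^\perp}jL)\tag{18}$$
for all planes $E$ and all circled convex bodies $K$ and $L$.

**Proposition 6.** *Let $K,L,M\subset\mathbb C^2$ be convex bodies. If $K$ is circled, or if $L$ and $M$ are circled, then*
$$T(K;L,M)=3\,V(K,K,j\Pi L,j\Pi M).\tag{19}$$

*Proof.* First, let $K$ be circled, and let $u,v$ span a plane $E$. By (8), (18), (5), and (6),
$$A_K(u,v)=|u\wedge v|\,|P_{E^\perp}jK|=12\,V(\bar u,\bar v,jK,jK).$$
The first and last expressions also agree when $u$ and $v$ are dependent, since both vanish. Integrating and using (9), we obtain
$$T(K;L,M)=3\,V(\Pi L,\Pi M,jK,jK).$$
Now apply $j$ to all four entries. Since $j^2K=-K=K$, this gives (19).

Next, let $L$ and $M$ be circled. As functions of the compact convex set $K$, both sides of (19) are continuous, translation invariant valuations that are homogeneous of degree two. Both are even, the right side because projection bodies are origin-symmetric. By Theorem 3, it suffices to consider $K$ contained in a plane $E$.

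In this case, $A_K(u,v)=|K|\,|P_Eu\wedge P_Ev|$, where $|K|$ is the area of $K$. Hence (6) and (9) give
$$T(K;L,M)=\tfrac12\,|K|\,V_E(P_E\Pi L,P_E\Pi M).$$
On the other hand, (5) gives
$$3\,V(K,K,j\Pi L,j\Pi M)=\tfrac12\,|K|\,V_{E^\perp}(P_{E^\perp}j\Pi L,P_{E^\perp}j\Pi M).$$
The bodies $\Pi L$ and $\Pi M$ are circled, so the two expressions agree by (18). ∎

**Theorem 7.** *Under the assumptions of Proposition 6,*
$$T(K;L,M)\ge3\,|K|^{1/2}\big(|\Pi L|\,|\Pi M|\big)^{1/4}\ge\frac{32}3\,|K|^{1/2}\big(|L|\,|M|\big)^{3/4}.$$
*Both inequalities are equalities for centered balls. Equality in the second holds if and only if $L$ and $M$ are ellipsoids.*

*Proof.* The first inequality follows from (19) and (7). The second inequality and its equality case follow from Theorem 2, since $(1024/81)^{1/2}=32/9$. ∎

## 5. Proof of Theorem 1

We compare (14) for $K_0,\dots,K_m$ with (14) for $K_0^\star,\dots,K_m^\star$, term by term. The denominators and the first sum are the same in both cases.

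For the second sum, the Brunn–Minkowski inequality gives
$$|K_a+K_b|\ge|K_a^\star+K_b^\star|,\tag{20}$$
with equality if and only if $K_a$ and $K_b$ are homothetic.

In the third sum, the indices $a,b,c$ are distinct. If $a\neq0$, then $K_a$ is circled. If $a=0$, then $K_b$ and $K_c$ are circled. In either case, Theorem 7 yields
$$T(K_a;K_b,K_c)\ge T(K_a^\star;K_b^\star,K_c^\star).\tag{21}$$

For the fourth sum, (7) and Theorem 2 give
$$\begin{aligned}V(\Pi K_a,\Pi K_b,\Pi K_c,\Pi K_d)&\ge\big(|\Pi K_a^\star|\,|\Pi K_b^\star|\,|\Pi K_c^\star|\,|\Pi K_d^\star|\big)^{1/4}\\&=V(\Pi K_a^\star,\Pi K_b^\star,\Pi K_c^\star,\Pi K_d^\star).\end{aligned}$$
Adding these inequalities proves (2).

Suppose that equality holds in (2). Then it holds in every instance of (20), so all the bodies are homothetic. Since $m\ge2$, it also holds in (21) for $(a,b,c)=(0,1,2)$. By Theorem 7, the body $K_1$ is an ellipsoid, and hence so are all the others.

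Conversely, $|D(K_0,\dots,K_m)|$ is unchanged when the bodies are translated separately, and when one volume-preserving linear map is applied to all of them. Thus homothetic ellipsoids give equality.

Taking $K_0=\dots=K_m=K$ gives the inequality in (3) and its equality case. The constant follows from (16), because $T(B^4;B^4,B^4)=\frac{32}3|B^4|^2$ and $|\Pi B^4|=\frac{1024}{81}|B^4|^3$. ∎

We remark that (16) and the first inequality of Theorem 7 show, independently of Theorem 2, that
$$\frac{|D^2K|}{|K|^2}\ge45+9\Big(\frac{|\Pi K|}{|K|^3}\Big)^{1/2}$$
for every circled convex body $K\subset\mathbb C^2$.

## 6. Origin-symmetric bodies and central sections

Without circular symmetry, (18) is no longer available. Instead, we estimate the projections in (4) from below by central sections, in the spirit of the classical inclusion of the intersection body in the projection body. We need the following planar estimate.

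**Lemma 8.** *Let $Q\subset\mathbb R^2$ be an origin-symmetric convex body with smooth boundary and gauge function $g$. Then*
$$\int_Q\int_Q|\nabla g(x)\wedge\nabla g(y)|\,|x\wedge y|^2\,dx\,dy\ge\frac38\int_Q\int_Q|x\wedge y|\,dx\,dy.$$

*Proof.* Write $x=rz$ with $0<r\le1$ and $z\in\partial Q$, and let $\nu$ be the outer unit normal at $z$. Then $dx=r\langle z,\nu\rangle\,dr\,dz$ and $\nabla g(x)=\nu/\langle z,\nu\rangle$. If $\varphi$ is locally Lipschitz and positively homogeneous of degree two, the divergence theorem gives
$$\int_Q\varphi\,\nabla g\,dx=\frac14\int_{\partial Q}\varphi\,\nu\,dz=\frac14\int_Q\nabla\varphi\,dx.\tag{22}$$

Set $\delta=x_1y_2-x_2y_1$ and $\psi=\delta|\delta|$. The left side of the asserted inequality is at least
$$I=\int_Q\int_Q\psi(x,y)\det(\nabla g(x),\nabla g(y))\,dx\,dy.$$
We apply (22) in $x$ to $\psi$. Then we apply it in $y$ to $\partial_{x_1}\psi=2|\delta|y_2$ and $\partial_{x_2}\psi=-2|\delta|y_1$, which are locally Lipschitz and positively homogeneous of degree two in $y$. This gives
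$$I=\frac1{16}\int_Q\int_Q\big(\partial_{y_2}\partial_{x_1}\psi-\partial_{y_1}\partial_{x_2}\psi\big)\,dx\,dy=\frac1{16}\int_Q\int_Q6|\delta|\,dx\,dy,$$
which proves the lemma. ∎

**Theorem 9.** *For $m\ge2$ and every origin-symmetric convex body $K\subset\mathbb R^4$,*
$$\frac{|D^mK|}{|K|^m}\ge\frac{|D^mB^4|}{|B^4|^m}-\Big(32-\frac{288}{\pi^2}\Big)\binom{m+1}3\ge0.94\,\frac{|D^mB^4|}{|B^4|^m}.$$

*Proof.* By (16) and Theorem 2, the first inequality follows once we show that
$$T(K;K,K)\ge\frac{96}{\pi^2}\,|K|^2.\tag{23}$$
By continuity, we may assume that $K$ has smooth boundary. Let $g$ be its gauge function. The coordinates used for (22) show that
$$\int_{\mathbb S^3}f\,dS(K,\cdot)=4\int_Kf(\nabla g(x))\,dx$$
for every continuous $f$ that is positively homogeneous of degree one. Hence
$$T(K;K,K)=4\int_K\int_KA_K(\nabla g(x),\nabla g(y))\,dx\,dy.$$

Let $x,y$ span the plane $E$. The restriction $g_E$ of $g$ to $E$ is the gauge function of $K_E=K\cap E$, and $\nabla g_E=P_E\nabla g$ on $E\setminus\{0\}$. Since $K_E\subset K$,
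$$A_K(\nabla g(x),\nabla g(y))\ge A_{K_E}(\nabla g(x),\nabla g(y))=|K_E|\,|\nabla g_E(x)\wedge\nabla g_E(y)|.$$
Using (11) and Lemma 8, then (12), and then (13), we obtain
$$\begin{aligned}T(K;K,K)&\ge\frac{3c}2\int_{G(4,2)}|K_E|\int_{K_E}\int_{K_E}|x\wedge y|\,dx\,dy\,dE\\&\ge\frac{4c}{3\pi^2}\int_{G(4,2)}|K_E|^4\,dE\\&\ge\frac{96\,c}{\pi^2}\int_{G(4,2)}\int_{K_E}\int_{K_E}|x\wedge y|^2\,dx\,dy\,dE.\end{aligned}$$
By (11), the last expression equals $96\pi^{-2}|K|^2$. This proves (23).

For the second inequality, (3) and the inequality between arithmetic and geometric means give
$$\binom{m+1}3^{-1}\frac{|D^mB^4|}{|B^4|^m}\ge32+\frac{42}{m-1}+\frac{128}{27}(m-2)\ge32-\frac{128}{27}+2\sqrt{\frac{42\cdot128}{27}}>55.$$
Since $32-288/\pi^2<3<0.06\cdot55$, the proof is complete. ∎

## References

[1] T. Bisztriczky and K. Böröczky, Jr., *About the centroid body and the ellipsoid of inertia*, Mathematika **48** (2001), 1–13.

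[2] H. Busemann, *Volume in terms of concurrent cross-sections*, Pacific J. Math. **3** (1953), 1–12.

[3] Chen, Feng, Li, Xi, and Xu, preprint on Petty's conjecture in dimension three (2026), as cited in [8].

[4] F. Fryš, J. Kotrbatý, M. A. Mouamine, and S. Wang, *Higher-order Godbersen inequality and a characterization of simplices via the face lattice*, arXiv:2610.06806.

[5] J. Haddad, D. Langharst, G. V. Livshyts, and E. Putterman, *On the polar of Schneider's difference body*, arXiv:2503.06191.

[6] J. Haddad, D. Langharst, E. Putterman, M. Roysdon, and D. Ye, *Affine isoperimetric inequalities for higher-order projection and centroid bodies*, Math. Ann. (2025).

[7] D. A. Klain, *Even valuations on convex bodies*, Trans. Amer. Math. Soc. **352** (2000), 71–93.

[8] OpenAI, *Petty's projection-volume conjecture in dimensions at least four*, preprint, September 24, 2026, github.com/openai/math.

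[9] C. M. Petty, *Isoperimetric problems*, Proc. Conf. on Convexity and Combinatorial Geometry, Univ. Oklahoma, 1971, 26–41.

[10] R. Schneider, *Eine Verallgemeinerung des Differenzenkörpers*, Monatsh. Math. **74** (1970), 258–272.

[11] R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, second expanded edition, Cambridge University Press, 2014.

[12] R. Schneider and W. Weil, *Stochastic and Integral Geometry*, Springer, 2008.
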